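\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lag}{\mathsf{L}}
\newcommand{\Bes}{\mathsf{J}}

\title{Exact minimax rates for the unseen and the tail-index\\
under regularly varying tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Having observed $n$ individuals from a population whose species frequencies
follow a power law of index $\alpha\in(0,1)$, how accurately can one predict the
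number $U$ of new species among $\lambda n$ further individuals? Favaro and
Naulet answered this question up to a factor $\log^3 n$, for $\lambda$ larger
than a power of $n$. We determine the minimax rate over their class up to
constants, for every $\lambda\ge1$. Neither of their bounds is sharp: the optimal
squared error for $\alpha$ is $\log n/(n\log\log n)^{\alpha}$, and $U$ can be
estimated consistently if and only if
$\log\lambda=o\big((n\log\log n)^{\alpha/2}/\sqrt{\log n}\big)$. The rate for $U$
changes form at $\lambda\asymp\log\log n$. More generally, we find the exact
rates for $\alpha$ and $U$ when the number of frequencies above $x$ is
$Lx^{-\alpha}+O(x^{-\beta}\log^\gamma(e/x))$, for any $0<\beta<\alpha$ and any
real $\gamma$. The estimators are explicit and do not use the values of $\alpha$
or $L$. The lower bounds rest on oscillating perturbations of a stable Poisson
intensity.

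\medskip\noindent
\textbf{Keywords:} Good--Toulmin estimator; Laguerre polynomials; minimax rate;
regularly varying tails; tail-index; unseen-species problem.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent draws from an unknown distribution
$p=(p_j)_{j\ge1}$ on a countable set of species, and let $K_n$ be the number of
distinct species among the first $n$ draws. The unseen-species problem
\cite{FCW,GT,ET} is to predict
\[
U_{n,m}:=K_{n+m}-K_n
\]
from $X_1,\dots,X_n$. Write $\lambda=m/n$. Without assumptions on $p$, an error
of order $o(m)$ is attainable only up to $\lambda\asymp\log n$ \cite{OSW}; see
\cite{PW,Eri} for the rates in that setting. Favaro and Naulet \cite{FN} showed
that a tail assumption allows much larger values of $\lambda$. With
$\bar F_p(x):=\#\{j:p_j>x\}$, they considered the distributions such that
\begin{equation}\label{eq:FNclass}
|\bar F_p(x)-Lx^{-\alpha}|\le L'x^{-\alpha/2}\sqrt{\log(e/x)},\qquad 0<x<1,
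\end{equation}
and the loss
\begin{equation}\label{eq:loss}
\ell_\alpha(u,v):=(u-v)^2/(\lambda n)^{2\alpha}.
\end{equation}
They placed the minimax squared error for the tail-index $\alpha$ between
$n^{-\alpha}\log^{-2}n$ and $n^{-\alpha}\log n$, and the minimax loss for
$U_{n,\lambda n}$ between
\[
\min\Big\{1,\frac{\log^2\lambda}{n^\alpha\log^2 n}\Big\}
\qquad\text{and}\qquad
\min\Big\{1,\frac{\log n\,\log^2\lambda}{n^\alpha}\Big\},
\]
where the lower bound requires $\lambda\ge n^b$ for a constant $b$. Eriksson
\cite{Eri} recently obtained the same upper rate with a simpler estimator,
together with non-asymptotic guarantees. Three questions are raised in \cite{FN}:
to find matching bounds, to find the range of $\lambda$ in which estimating
$U_{n,\lambda n}$ amounts to estimating $\alpha$, and to prove matching lower
bounds when the right side of \eqref{eq:FNclass} is larger.

\subsection{Our contributions}

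We answer the three questions. Over the class \eqref{eq:FNclass}, the minimax
squared error for $\alpha$ is of exact order
\[
\eps_n^2\asymp\frac{\log n}{(n\log\log n)^{\alpha}}.
\]
Put $T=1+\lambda$ and $N=\log\log n+2\log\log\log n$. Uniformly in $\lambda\ge1$,
the minimax loss for $U_{n,\lambda n}$ is of exact order
\begin{equation}\label{eq:introrate}
\begin{cases}
\displaystyle (nT)^{-\alpha}
+\eps_n^2\,\min\Big\{N,\frac{\lambda+1}{\lambda-1}\Big\}\,\frac NT\,e^{-2N/T}
&\text{if }T<N,\\[2ex]
\displaystyle \min\big\{1,\ \eps_n^2\log^2(eT/N)\big\}&\text{if }T\ge N.
\end{cases}
\end{equation}
Hence the error in the tail-index governs the problem from
$\lambda\asymp\log\log n$ onwards, and consistent estimation is possible if and
only if $\eps_n\log\lambda\to0$. This range is strictly larger than the range
$\log\lambda=o(n^{\alpha/2}/\sqrt{\log n})$ obtained in \cite{FN}. At $\lambda=1$
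the rate is $n^{-\alpha}$, and for fixed $\lambda>1$ it is
\[
n^{-\alpha}\,(\log n)^{\frac{\lambda-1}{\lambda+1}}\,
(\log\log n)^{1-\alpha-\frac4{\lambda+1}}.
\]

We prove these results with the right side of \eqref{eq:FNclass} replaced by any
envelope $L'x^{-\beta}\log^\gamma(e/x)$, where $0<\beta<\alpha$ and
$\gamma\in\mathbb R$. All rates are expressed through a \emph{horizon} $\tau_n$.
Informally, it is the largest $t$ for which $\EE K_t$ can be estimated to within
the envelope $t^\beta\log^\gamma t$. Table~\ref{tab} lists the three regimes. The
class \eqref{eq:FNclass} is the case $\beta=\alpha/2$, $\gamma=1/2$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
envelope & horizon $\tau_n$ & minimax error for $\alpha$\\
\midrule
$\beta>\alpha/2$ & $n\log n$ & $(n\log n)^{-(\alpha-\beta)}\log^\gamma n$\\[.5ex]
$\beta=\alpha/2$, $\gamma>0$ & $n\log\log n$
  & $(n\log\log n)^{-\alpha/2}\log^\gamma n$\\[.5ex]
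all other cases & $(n\log^{2\gamma}n)^{\frac1{1+\alpha-2\beta}}$
  & $(n\log^{2\gamma}n)^{-\frac{\alpha-\beta}{1+\alpha-2\beta}}\log^\gamma n$\\
\bottomrule
\end{tabular}
\caption{Exact orders of the horizon and of $|\hat\alpha_n-\alpha|$.}\label{tab}
\end{table}

Several ingredients come from earlier work. The plug-in form of the estimator for
large $\lambda$, the use of normalized Poisson processes as fuzzy hypotheses, and
the passage from $\alpha$ to $U_{n,\lambda n}$ in the lower bound are from
\cite{FN}. Smoothing the Good--Toulmin estimator is due to Efron and Thisted
\cite{ET} and Orlitsky, Suresh and Wu \cite{OSW}, whose bias analysis already
involves Bessel and Laguerre functions. The gain from $n$ to $n\log n$, and lower
bounds by Poissonization with weights of total mass close to one, are familiar
from support estimation \cite{WY}. Controlling a perturbation through its
generating function on a disc, using exponentials of M\"obius maps, is an idea of
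Polyanskiy, Suresh and Wu \cite{PSW} and Polyanskiy and Wu \cite{PW}. Changing
the index only beyond a threshold goes back to Hall and Welsh \cite{HW}, and the
estimator $\log_2(K_n/K_{n/2})$, which we apply at the horizon, appears in
\cite{CK}. What we add is a smoothing and a family of perturbations whose costs
agree up to constants for every $\lambda$.

\subsection{Organization of the paper}

Section~\ref{sec:model} defines the classes and the rates.
Section~\ref{sec:main} constructs the estimators and states the upper and lower
bounds. Section~\ref{sec:disc} discusses what remains open. All proofs are in the
appendices.

\section{The model and preliminaries}\label{sec:model}

As in \cite{FN}, estimators are functions of the partition $\Pi_n$ of
$\{1,\dots,n\}$ induced by the ties among $X_1,\dots,X_n$. We write $\PP_p$ for
the law of the whole sequence, $Y_{n,j}$ for the number of occurrences of species
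$j$ in the first $n$ draws, and $M_{n,k}:=\#\{j:Y_{n,j}=k\}$. Throughout,
$\lambda\ge1$ is such that $\lambda n$ is an integer, $T:=1+\lambda$, and $n$ is
large.

Fix $\kappa\in(0,1)$ and $\gamma\in\mathbb R$. For $\alpha\in(0,1)$ put
$\beta:=\kappa\alpha$ and
\[
\Delta(t)=\Delta_\alpha(t):=t^{\beta}(1+\log_+t)^\gamma,\qquad t>0.
\]

\begin{definition}
$\cP(\alpha,L,L')$ is the set of distributions $p$ such that
$|\bar F_p(x)-Lx^{-\alpha}|\le L'\Delta_\alpha(1/x)$ for all $x\in(0,1)$. The
envelope is \emph{wide} if $\kappa>1/2$, or if $\kappa=1/2$ and $\gamma>0$.
Otherwise it is \emph{narrow}.
\end{definition}

The class of \cite{FN} is the wide case $\kappa=\gamma=1/2$. The parameters
$(\alpha,L,L')$ range over
\[
\bA:=(\underline\alpha,\overline\alpha)\times(\underline L,\overline L)
\times(0,\overline L),\qquad
0<\underline\alpha<\overline\alpha<1,\quad 0<\underline L<\overline L.
\]

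\begin{rmk}
A positive lower bound on $L$ is implicit in \cite{FN}, where the constants
involve $L'/L$. It cannot be dropped in general. Multiplying a member of the
class by $n^{-2}$ and giving the remaining mass to one new species keeps $L'$
bounded, while the sample contains a single species with probability tending to
one.
\end{rmk}

\begin{definition}\label{def:rates}
For a wide envelope let $s_n:=\Delta(n)^2/n^\alpha$, which tends to infinity, and
set
\[
N=N_n(\alpha):=\log s_n+(2+\alpha-2\beta)\log\log s_n,\qquad
\tau=\tau_n(\alpha):=nN,\qquad h:=\min\Big\{N,\frac T{T-2}\Big\}.
\]
For a narrow envelope let $\tau=\tau_n(\alpha)$ be the largest even integer not
exceeding $(n\log^{2\gamma}n)^{1/(1+\alpha-2\beta)}$. In both cases set
$\eps=\eps_n(\alpha):=\Delta(\tau)/\tau^\alpha$ and
\[
r_n(\alpha,\lambda):=(nT)^{-\alpha}+
\begin{cases}
\eps^2\,h\,(N/T)^{1+2\alpha-4\beta}\,e^{-2N/T}&\text{if }nT<\tau,\\[.5ex]
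\min\{1,\ \eps^2\log^2(enT/\tau)\}&\text{if }nT\ge\tau.
\end{cases}
\]
\end{definition}

The first line occurs only for wide envelopes. For $\kappa=\gamma=1/2$, the rate
$r_n$ is of the order \eqref{eq:introrate}. The definitions are chosen so that
\begin{align}
n^\alpha e^N&\asymp\Delta(n)^2N^{2+\alpha-2\beta},\quad N\to\infty,
\quad N\lesssim\log n&&\text{(wide)},\label{eq:wide}\\
\tau^{1+\alpha}&\asymp n\,\Delta(\tau)^2,\quad \sqrt n\le\tau\le n
&&\text{(narrow)}.\label{eq:narrow}
\end{align}
In the wide case, for $2\le T\lesssim N$, substituting
$\eps\asymp\Delta(n)N^\beta(nN)^{-\alpha}$ gives
\begin{equation}\label{eq:B}
(nT)^{2\alpha}r_n(\alpha,\lambda)\asymp(nT)^\alpha+hB_{T,N}^2,\qquad
B_{T,N}:=\Delta(n)\,T^{2\beta-1/2}N^{1/2-\beta}e^{-N/T}.
\end{equation}

Implied constants may depend on $\kappa$, $\gamma$, $\bA$, on the fixed smooth
functions used below, and in the lower bounds on a fixed point of $\bA$. They
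never depend on $n$ or $\lambda$. The symbol $O_P$ is understood as $n\to\infty$,
with the same uniformity. We write $\pi_k(u):=e^{-u}u^k/k!$ and
$\Phi_p(t):=\sum_j(1-e^{-tp_j})$. We often use the inequality
\begin{equation}\label{eq:potter}
v^\beta(1+|\log v|)^{-|\gamma|}\le\frac{\Delta(tv)}{\Delta(t)}
\le v^\beta(1+|\log v|)^{|\gamma|},\qquad t,v>0,
\end{equation}
which follows from $1+\log_+(tv)\le(1+\log_+t)(1+|\log v|)$.

\section{Optimal estimation of $U_{n,\lambda n}$}\label{sec:main}

We first construct statistics $Q_1,Q_2$ and a positive function $q$ such that
$Q_i$ is close to $q(\alpha)L(\tau/i)^\alpha$.

For a narrow envelope the horizon lies within the sample, and we use the
rarefaction formula of Hurlbert \cite{Hur}:
\[
Q_i:=\sum_{k\ge1}M_{n,k}\bigg\{1-\binom{n-k}{\tau/i}\Big/\binom n{\tau/i}\bigg\},
\qquad q(a):=\Gamma(1-a).
\]

For a wide envelope the horizon lies beyond the sample. Fix a smooth
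non-increasing function $\chi$ equal to $1$ on $(-\infty,-1/2]$ and to $0$ on
$[0,\infty)$. Let $\Lag_k$ be the Laguerre polynomials. For $1\le T\le N$ define
\begin{equation}\label{eq:Phihat}
W_{T,N}(\xi):=Te^{-\xi/T}\chi\Big(\frac{\xi-N}T\Big),\qquad
\hat\Phi_{T,N}:=\sum_{k\ge1}M_{n,k}
\Big\{1-\int_0^\infty\Lag_k(\xi)W_{T,N}''(\xi)\dd\xi\Big\}.
\end{equation}
Without the factor $\chi$ the integral equals $(1-T)^k=(-\lambda)^k$, and
$\hat\Phi_{T,N}-K_n$ is the Good--Toulmin estimator. The effect of the cutoff on
a pure power law is described by
\[
q_{T,N}(a):=-\frac{\Gamma(1-a)}{\Gamma(a)}\int_0^\infty\xi^{a-1}W_{T,N}'(\xi)\dd\xi,
\qquad
\Theta_{T,N}(a):=\frac{q_{T,N}(a)-\Gamma(1-a)T^a}{N^a}.
\]
We take $Q_i:=\hat\Phi_{N/i,N/i}$ and $q:=q_{1,1}$. The function $q$ is smooth
and positive on $(0,1)$, and $q_{N,N}(a)=N^aq(a)$ by scaling.

In both cases, let $\hat\alpha_n$ be the point of
$[\underline\alpha,\overline\alpha]$ closest to $\log_2(Q_1/Q_2)$, with
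$\hat\alpha_n:=\underline\alpha$ unless $Q_1,Q_2>0$. Put
$\hat A:=Q_1/q(\hat\alpha_n)$, which estimates $L\tau^\alpha$, and
\[
\hat U_{n,\lambda n}:=
\begin{cases}
\hat\Phi_{T,N}-\hat A\,\Theta_{T,N}(\hat\alpha_n)-K_n&\text{if }nT<\tau,\\[.5ex]
\Gamma(1-\hat\alpha_n)\,\hat A\,(nT/\tau)^{\hat\alpha_n}-K_n
&\text{if }nT\ge\tau\text{ and }\eps\log(enT/\tau)\le1,\\[.5ex]
0&\text{otherwise.}
\end{cases}
\]
The tuning parameters $N,\tau,\eps$ depend on $\alpha$. In all the estimators we
evaluate them at the point $\tilde\alpha$ of $[\underline\alpha,\overline\alpha]$
closest to $\lfloor\log K_n\rfloor/\log n$.

\begin{thm}\label{thm:upA}
For every $\delta>0$ there is $D>0$ such that
\[
\limsup_{n\to\infty}\ \sup_{\substack{(\alpha,L,L')\in\bA\\p\in\cP(\alpha,L,L')}}
\PP_p\big(|\hat\alpha_n-\alpha|^2>D\,\eps_n(\alpha)^2\big)\le\delta.
\]
\end{thm}

\begin{thm}\label{thm:upU}
For every $\delta>0$ there is $D>0$ such that
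\[
\limsup_{n\to\infty}\ \sup_{\lambda\ge1}\
\sup_{\substack{(\alpha,L,L')\in\bA\\p\in\cP(\alpha,L,L')}}
\PP_p\big(\ell_\alpha(\hat U_{n,\lambda n},U_{n,\lambda n})
>D\,r_n(\alpha,\lambda)\big)\le\delta.
\]
\end{thm}

\subsection{Optimality of the estimators}\label{sec:opt}

The lower bounds are local in $\alpha$, so they show that the rates are optimal
at each value of the tail-index. Fix any $(\alpha_0,L_0,L_0')\in\bA$ whose class
is not empty, a distribution $p^0\in\cP(\alpha_0,L_0,L_0')$, and put
\[
\bA_n:=\{(\alpha,L,L')\in\bA:\ \alpha_0\le\alpha\le\alpha_0+1/\log n\}.
\]
Call two priors $\nu_0,\nu_1$ for a random distribution $P$ \emph{close} if the
two resulting laws of $\Pi_n$ are at total variation distance at most $1/4$. For
wide envelopes, the next proposition turns the construction of close priors into
the choice of one function $g$. In it, $\alpha=\alpha_0$, and we use the notation
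\[
\zeta:=(\overline L-L_0')/5,\qquad L_*':=L_0'+4\zeta,\qquad
n':=n(1+N^{-2}),\qquad\Lambda_0(u):=L_0(n'/u)^{\alpha}.
\]

\begin{prp}\label{prp:prior}
Let the envelope be wide. There is $c_0>0$ with the following property. Let
$\alpha_1\in[\alpha,\alpha+1/\log n]$, $L_1=L_0+o(1)$ and a real function
$g\in C^1(0,\infty)$ depend on $n$. Put $\Lambda_1:=\Lambda_0+g$ and
$G(t):=t\int_0^\infty e^{-tu}g(u)\dd u$, and assume that for large $n$:
\begin{itemize}
\item[(H1)] $\Lambda_1$ is non-increasing;
\item[(H2)] $|\Lambda_1(n'x)-L_1x^{-\alpha_1}|\le\zeta\Delta_\alpha(1/x)$ for
$0<x<1$;
\item[(H3)] $|g(u)|+|g'(u)|\le n^2e^{-u/(2N)}$ for $u\ge1$;
\item[(H4)] the mean of $|G(1-z)|^2$ over the circle $|z|=1+1/(4N)$ is at most
$c_0n^\alpha N^{-1-\alpha}$.
\end{itemize}
Then there are priors $\nu_0,\nu_1$ and a number $S_0=1+o(N^{-2})$ such that:
\begin{itemize}
\item[(i)] under $\nu_i$ there is a random variable
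$S=S_0+O_P(n^{-\alpha/2}/N)$ such that
$P\in\cP(\alpha_i,L_iS^{-\alpha_i},L_*')$ with probability tending to one;
\item[(ii)] $\nu_0$ and $\nu_1$ are close for large $n$;
\item[(iii)] if $\alpha_1=\alpha$ and $2\le T\lesssim N$, there is a number $k_0$
such that, under $\nu_i$,
\[
K_{nT}=k_0+i\,G(T')+O_P\big((nT)^{\alpha/2}\big),\qquad T':=nT/(n'S_0),\quad i=0,1.
\]
\end{itemize}
\end{prp}

We apply the proposition twice, with superpositions of the functions
$u\mapsto\sin(2\sqrt{\xi u})$ for $\xi\gtrsim N$. The first application changes
the tail-index. The second keeps it fixed and changes $K_{nT}$. For narrow
envelopes two fixed distributions suffice.

\begin{thm}\label{thm:lowA}
There is $D>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\hat\alpha}\
\sup_{\substack{(\alpha,L,L')\in\bA_n\\p\in\cP(\alpha,L,L')}}
\PP_p\big(|\hat\alpha-\alpha|^2\ge D\,\eps_n(\alpha)^2\big)\ge\frac14,
\]
where $\hat\alpha$ ranges over all functions of $\Pi_n$.
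\end{thm}

\begin{thm}\label{thm:lowU}
There is $D>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\lambda\ge1}\ \inf_{\hat U}\
\sup_{\substack{(\alpha,L,L')\in\bA_n\\p\in\cP(\alpha,L,L')}}
\PP_p\big(\ell_\alpha(\hat U,U_{n,\lambda n})\ge D\,r_n(\alpha,\lambda)\big)
\ge\frac14,
\]
where $\hat U$ ranges over all functions of $\Pi_n$.
\end{thm}

Since $\bA_n\subset\bA$, these bounds match Theorems~\ref{thm:upA}
and~\ref{thm:upU}. Since $\eps_n(\alpha)\log n\to0$, we have
$r_n(\alpha,\lambda)\to0$ if and only if $\eps_n(\alpha)\log\lambda\to0$. This is
therefore the exact condition for uniformly consistent estimation of the unseen.

\section{Discussion}\label{sec:disc}

The class \eqref{eq:FNclass} lies just above a phase transition. Its envelope
exceeds the sampling fluctuations of $K_n$ by a factor $\sqrt{\log n}$, and an
optimal estimator spends this margin on extrapolating by a factor $\log\log n$
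before fitting the power law. A polynomial margin allows a factor $\log n$. When
the envelope is smaller than the fluctuations, it is better to fit the power law
at a smaller sample size, where rarefaction reduces the variance.

Our results concern orders of magnitude. We do not identify the leading
constants, and we make no claim that the factor $\log\log n$ is visible at
practical sample sizes. The estimators use the shape $(\kappa,\gamma)$ of the
envelope, and the cost of not knowing this shape is not determined here.

\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\numberwithin{prp}{section}

\section{Upper bounds for the tail-index and the unseen}

This appendix proves Theorems~\ref{thm:upA} and~\ref{thm:upU}. It uses the
elementary estimates collected in Appendix~\ref{app:aux}.

\subsection{Reduction to deterministic tuning}\label{app:tuning}

Suppose that $|a-\alpha|\lesssim1/\log n$. Definition~\ref{def:rates} gives
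$N_n(a)=N_n(\alpha)+O(1)$, $\tau_n(a)\asymp\tau_n(\alpha)$ and
$\eps_n(a)\asymp\eps_n(\alpha)$. So the values of $N,\tau,\eps$ at $a$ satisfy
\eqref{eq:wide} or \eqref{eq:narrow}, and $\eps\asymp\Delta(\tau)/\tau^\alpha$,
with the true $\alpha$. Inserting them in $r_n(\alpha,\lambda)$ changes it by a
bounded factor, because the two lines of its definition have the same order when
$T\asymp N$.

By Lemma~\ref{lem:moments}, $\EE K_n\asymp n^\alpha$ and
$|\log K_n-\log\EE K_n|<1/2$ with probability tending to one. On that event
$\tilde\alpha$ takes one of at most two deterministic values $a$, both with
$|a-\alpha|\lesssim1/\log n$. By a union bound it suffices to analyse the
estimators tuned at one such $a$, and we do so from now on.

\subsection{The smoothed statistic}

Let $2\le T\le N$ and $W=W_{T,N}$. Put
\[
b_k:=\int_0^\infty\Lag_kW'',\qquad f(u):=\sum_{k\ge0}(1-b_k)\pi_k(u),\qquad
R(u):=f'(u)-Te^{-Tu},
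\]
and $u_0:=N/T^2$, $\omega:=(N/T)^{1/2}e^{-N/T}$. Since $b_0=-W'(0)=1$, we have
$f(0)=0$.

We use the following classical facts \cite{Sze}. The $\Lag_k$ are orthonormal for
the weight $e^{-\xi}$ on $(0,\infty)$, they satisfy $|\Lag_k(\xi)|\le e^{\xi/2}$,
and
\begin{gather}
(1+\xi)\Lag_k=(2k+2)\Lag_k-(k+1)\Lag_{k+1}-k\Lag_{k-1},\label{eq:rec}\\
\sum_{k\ge0}\Lag_k(\xi)\pi_k(u)=\Bes_0(2\sqrt{\xi u}),\qquad
\int_0^\infty e^{-s\xi}\Bes_0(2\sqrt{\xi u})\dd\xi=\frac{e^{-u/s}}s.\label{eq:gen}
\end{gather}
Here $\Bes_j$ is the Bessel function of order $j$. For $j\in\mathbb Z$, the
functions $E_j(\xi):=(\xi/u)^{j/2}\Bes_j(2\sqrt{\xi u})$ satisfy
$\partial_\xi E_j=E_{j-1}$ and $\partial_uE_0=-E_1$. Also
$|\Bes_j(x)|\le C_jx^{-1/2}$ for $x>0$.

\begin{lem}\label{lem:kernel}
For $u>0$ and $0<a<1$,
\[
|R(u)|\lesssim\frac\omega{u_0}
\min\Big\{\Big(\frac u{u_0}\Big)^{1/4},\Big(\frac u{u_0}\Big)^{-5/4}\Big\},
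\qquad
\int_0^\infty R(u)(Nu)^{-a}\dd u=\Theta_{T,N}(a).
\]
\end{lem}

\begin{proof}
By \eqref{eq:gen}, $f(u)=1-\int E_0W''$. Hence $f'(u)=\int E_1W''=-\int E_0W'$,
while $Te^{-Tu}=\int E_0(\xi)e^{-\xi/T}\dd\xi$. The function
$V(\xi):=Te^{-\xi/T}-W(\xi)$ vanishes for $\xi\le N-T/2$ and satisfies
$|V^{(j)}(\xi)|\lesssim T^{1-j}e^{-\xi/T}$ for $0\le j\le3$. Integrating by parts,
\[
R(u)=\int E_0V'=-\int E_{-1}V=\int E_2V'''.
\]
Since $|E_j(\xi)|\lesssim\xi^{j/2-1/4}u^{-j/2-1/4}$ and $T\le N$, the last two
expressions are at most a constant times $u^{1/4}N^{-3/4}T^2e^{-N/T}$ and
$u^{-5/4}N^{3/4}T^{-1}e^{-N/T}$, respectively. This is the first claim.

In particular $\int|f'(u)|u^{-a}\dd u<\infty$. Write
$u^{-a}=\Gamma(a)^{-1}\int_0^\infty t^{a-1}e^{-tu}\dd t$. Fubini's theorem and
\eqref{eq:gen}, with the roles of $\xi$ and $u$ exchanged, give
\[
\int_0^\infty f'(u)u^{-a}\dd u
=-\frac1{\Gamma(a)}\int_0^\infty\!\!\int_0^\infty t^{a-2}e^{-\xi/t}W'(\xi)\dd t\dd\xi
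=q_{T,N}(a).
\]
Subtracting $\int Te^{-Tu}u^{-a}\dd u=\Gamma(1-a)T^a$ proves the second claim.
\end{proof}

\begin{lem}\label{lem:coef}
Let $I:=\int_0^N W''(\xi)^2e^\xi(1+\xi)^{-1-\alpha}\dd\xi$. Then
\[
\sum_{k\ge0}b_k^2\le(1+N)^2I,\qquad
\sum_{k\ge1}\frac{b_k^2}{k^{1+\alpha}}\lesssim I,\qquad
I\lesssim1+\frac{h\,e^{N(1-2/T)}}{T^2N^{1+\alpha}}.
\]
\end{lem}

\begin{proof}
For a bounded function $\mu$ of compact support write $b_k(\mu):=\int\Lag_k\mu$.
Bessel's inequality gives $\sum_kb_k(\mu)^2\le\int\mu^2e^\xi$, which implies the
first claim. Applying it to $\mu/(1+\xi)$ and using \eqref{eq:rec} gives
$\sum_{k\ge1}k^{-2}b_k(\mu)^2\le49\int\mu^2e^\xi(1+\xi)^{-2}$. We interpolate
between these two bounds in the standard way. For $s>0$, split $W''$ into its
restrictions to $\{1+\xi>s\}$ and $\{1+\xi\le s\}$. Apply the first bound to the
former and the second to the latter. This yields
\[
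\sum_{k\ge1}b_k^2\min\Big\{1,\frac{s^2}{k^2}\Big\}
\le98\int W''(\xi)^2e^\xi\min\Big\{1,\frac{s^2}{(1+\xi)^2}\Big\}\dd\xi.
\]
Integrating against $s^{-2-\alpha}\dd s$ proves the second claim, because
$\int_0^\infty\min\{1,s^2/x^2\}s^{-2-\alpha}\dd s=2x^{-1-\alpha}/(1-\alpha^2)$.

Finally $|W''(\xi)|\lesssim T^{-1}e^{-\xi/T}$. With $\eta:=1-2/T\in[0,1)$ we get
$I\lesssim T^{-2}\int_0^Ne^{\eta\xi}(1+\xi)^{-1-\alpha}\dd\xi$. The range
$\eta\xi\le4$ contributes $O(1)$ to this integral. If the remaining range is not
empty, then $h=1/\eta$. On it the integrand has logarithmic derivative at least
$\eta/2$, so it contributes at most $2he^{\eta N}N^{-1-\alpha}$.
\end{proof}

\begin{prp}\label{prp:smooth}
Let $2\le T\le N$, where $N$ is any number such that $N\lesssim\log n$ and
$n^\alpha e^N\lesssim\Delta(n)^2N^{2+\alpha-2\beta}$. For $p\in\cP(\alpha,L,L')$,
\[
\hat\Phi_{T,N}=\Phi_p(nT)+L(nN)^\alpha\,\Theta_{T,N}(\alpha)
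+O_P\big(n^{\alpha/2}+\sqrt h\,B_{T,N}\big).
\]
\end{prp}

\begin{proof}
By Lemmas~\ref{lem:var}, \ref{lem:moments} and~\ref{lem:coef},
\[
\var\hat\Phi_{T,N}\le2\sum_{k\ge1}(1-b_k)^2\,\EE M_{n,k}
\lesssim n^\alpha+n^\alpha I+\Delta(n)N^2I\lesssim n^\alpha(1+I).
\]
By \eqref{eq:BH},
\[
\Big|\EE\hat\Phi_{T,N}-\sum_jf(np_j)\Big|\le2\sup_k|1-b_k|
\lesssim1+N\sqrt I\lesssim\sqrt{n^\alpha(1+I)}.
\]
The assumption on $N$ and Lemma~\ref{lem:coef} give
\[
n^\alpha(1+I)\lesssim n^\alpha+h\,\Delta(n)^2T^{-2}N^{1-2\beta}e^{-2N/T}
\le n^\alpha+hB_{T,N}^2.
\]
It remains to evaluate
$\sum_jf(np_j)-\Phi_p(nT)=\int_0^\infty R(u)\bar F_p(u/n)\dd u$. By
Lemma~\ref{lem:norm}, $\bar F_p(u/n)=L(n/u)^\alpha+O(\Delta(n/u))$ for all $u>0$.
By Lemma~\ref{lem:kernel}, the first term contributes
$L(nN)^\alpha\Theta_{T,N}(\alpha)$. By the same lemma and \eqref{eq:potter}, the
second contributes $O(\omega\Delta(n/u_0))$. Since
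$1/N\lesssim u_0\le N\lesssim\log n$,
\begin{equation}\label{eq:omegaB}
\omega\Delta(n/u_0)\asymp\omega\Delta(n)u_0^{-\beta}=B_{T,N},
\end{equation}
and the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upA}}

Let $A:=L\tau^\alpha$. We claim that
\begin{equation}\label{eq:Q}
Q_i=q(\alpha)A\,i^{-\alpha}+O_P(\Delta(\tau)),\qquad i=1,2.
\end{equation}
For a wide envelope, apply Proposition~\ref{prp:smooth} with both $T$ and $N$
replaced by $N/i$. Then $h\asymp1$, $B_{N/i,N/i}\asymp\Delta(\tau)\gtrsim
n^{\alpha/2}$ and $\Theta_{N/i,N/i}(\alpha)=q(\alpha)-\Gamma(1-\alpha)$. So
\eqref{eq:Q} follows from the expansion of $\Phi_p$ in Lemma~\ref{lem:moments}.

For a narrow envelope, $Q_i$ is the U-statistic whose kernel is the number of
distinct values among $\tau/i$ arguments. A U-statistic of degree $l$ has
variance at most $l/n$ times that of its kernel \cite{Hoe}. Hence
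$\EE Q_i=\EE K_{\tau/i}$ and, by Lemma~\ref{lem:moments} and \eqref{eq:narrow},
$\var Q_i\lesssim\tau^{1+\alpha}/n\asymp\Delta(\tau)^2$. This gives \eqref{eq:Q}
again.

Now $\Delta(\tau)/A\asymp\eps\to0$, and $\log q$ is Lipschitz on
$[\underline\alpha,\overline\alpha]$. Therefore
\begin{equation}\label{eq:pilot}
\hat\alpha_n=\alpha+O_P(\eps),\qquad\hat A=A\,(1+O_P(\eps)).
\end{equation}
The first relation is the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:upU}}

Since $\lambda\asymp T$, we must show that
$\hat U_{n,\lambda n}+K_n-K_{nT}=O_P((nT)^\alpha\sqrt{r_n})$.

Suppose that $nT\ge\tau$, and put $y:=\eps\log(enT/\tau)\ge\eps$. By
\eqref{eq:potter}, $\Delta(nT)/(nT)^\alpha\lesssim\eps$. So
Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:Klarge}
K_{nT}=\Gamma(1-\alpha)L(nT)^\alpha
\big\{1+O_P\big(\eps+(nT)^{-\alpha/2}\big)\big\}.
\end{equation}
If $y\le1$, then \eqref{eq:pilot} gives
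$\hat U_{n,\lambda n}+K_n=\Gamma(1-\alpha)L(nT)^\alpha\{1+O_P(y)\}$, as required.
If $y>1$, then $r_n\ge1$ and the error is at most $K_{nT}=O_P((nT)^\alpha)$.

Suppose that $nT<\tau$, and write $\Theta=\Theta_{T,N}$. Here
$Nu_0=(N/T)^2\ge1$. By Lemma~\ref{lem:kernel}, for
$(\alpha+\beta)/2\le a\le\overline\alpha$,
\[
|\Theta(a)|+|\Theta'(a)|\lesssim\omega(Nu_0)^{-a}\{1+\log(Nu_0)\}
\lesssim\omega(Nu_0)^{-\beta}.
\]
As $A\eps\asymp\Delta(n)N^\beta$, it follows from \eqref{eq:pilot} and
\eqref{eq:omegaB} that
$\hat A\,\Theta(\hat\alpha_n)-A\,\Theta(\alpha)=O_P(B_{T,N})$. Moreover
$K_{nT}=\Phi_p(nT)+O_P((nT)^{\alpha/2})$ by Lemma~\ref{lem:moments}. With
Proposition~\ref{prp:smooth}, the total error is
$O_P((nT)^{\alpha/2}+\sqrt h\,B_{T,N})$, and \eqref{eq:B} concludes.\qed

\section{Lower bound for the tail-index}\label{app:lowA}

In Appendices~\ref{app:lowA}--\ref{app:prior} we write $\alpha=\alpha_0$, and
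$\Delta,N,\tau,\eps$ are evaluated at $\alpha_0$. We use the method of two fuzzy
hypotheses \cite{Tsy,FN} in the following form.

\begin{lem}\label{lem:fuzzy}
Let $\nu_0,\nu_1$ be close, and let $\mathcal E_i$ be an event determined by
$(P,X_1,X_2,\dots)$ with probability at least $7/8$ under $\nu_i$. For any
statistic $Z=Z(\Pi_n)$ and any number $k$, either $\mathcal E_0\cap\{Z\ge k\}$
under $\nu_0$, or $\mathcal E_1\cap\{Z<k\}$ under $\nu_1$, has probability at
least $1/4$.
\end{lem}

\begin{proof}
The probability of $\{Z\ge k\}$ under $\nu_0$ and that of $\{Z<k\}$ under $\nu_1$
add up to at least $3/4$, so one of them is at least $3/8$.
\end{proof}

\begin{prp}\label{prp:hyp}
There are $c>0$, a number $A_*=A_*(n)>0$ and, for large $n$, close priors
$\nu_0,\nu_1$ with the following properties. Let $\alpha_1:=\alpha+c\eps$. Under
$\nu_i$ there is a random variable $\tilde L_i$ such that
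$\log(\tilde L_i\tau^{\alpha_i}/A_*)=O_P(\eps)$ and, with probability tending to
one, $P\in\cP(\alpha_i,\tilde L_i,L_*')$ and
$(\alpha_i,\tilde L_i,L_*')\in\bA_n$.
\end{prp}

Theorem~\ref{thm:lowA} follows from Lemma~\ref{lem:fuzzy} with $Z=\hat\alpha$ and
$k=\alpha+c\eps/2$, since $\eps_n(\alpha_1)\asymp\eps$ by
Appendix~\ref{app:tuning}. We now prove the proposition. Write $d:=c\eps$. In the
two constructions, implied constants do not depend on $c\in(0,1]$.

\subsection{Narrow envelopes}

Let $A:=L_0\tau^\alpha$. For $i=0,1$, let $J^i$ be the family of weights
consisting of the $p_j^0$ larger than $1/\tau$ and of
\[
J_{i,k}:=\tau^{-1}(1+k/A)^{-1/\alpha_i},\qquad k\ge1.
\]
Let $S_i$ be their sum, and let $\nu_i$ be the point mass at $P_i:=J^i/S_i$. We
have $\sum_kJ_{i,k}\log^l(1+k/A)\lesssim\tau^{\alpha-1}$ for $l=0,1,2$, and
$0\le\log(J_{1,k}/J_{0,k})\lesssim d\log(1+k/A)$. The discarded part of $p^0$ has
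mass at most $\int_0^{1/\tau}\bar F_{p^0}\lesssim\tau^{\alpha-1}$. Hence
\[
S_i=1+O(\tau^{\alpha-1}),\qquad|S_1-S_0|\lesssim d\tau^{\alpha-1},\qquad
\sum_k\big(\sqrt{J_{1,k}}-\sqrt{J_{0,k}}\big)^2\lesssim d^2\tau^{\alpha-1}.
\]
So the squared Hellinger distance between $P_0^{\otimes n}$ and $P_1^{\otimes n}$
is $O(nd^2\tau^{\alpha-1})$, which is $O(c^2)$ by \eqref{eq:narrow}. The priors
are close if $c$ is small.

Put $v:=\tau x$. For $v<1$ we have
$\bar F_{J^i}(x)=\bar F_{p^0}(1/\tau)+\#\{k\ge1:k<Av^{-\alpha_i}-A\}$. As $\Delta$
eventually increases to infinity,
\[
|\bar F_{J^i}(x)-Av^{-\alpha_i}|\le L_0'\Delta(\tau)+1\le(L_0'+\zeta)\Delta(1/x).
\]
For $v\ge1$ we have $\bar F_{J^i}(x)=\bar F_{p^0}(x)$, and by \eqref{eq:potter}
\[
A(v^{-\alpha}-v^{-\alpha_1})\le Ad\,v^{-\alpha}\log v
\lesssim c\,\Delta(\tau/v)=c\,\Delta(1/x).
\]
So the bound $(L_0'+\zeta)\Delta(1/x)$ holds in this range too if $c$ is small.
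Since $\Delta\le\Delta_{\alpha_i}$ on $[1,\infty)$, Lemma~\ref{lem:norm} gives
$P_i\in\cP(\alpha_i,\tilde L_i,L_*')$ with $\tilde L_i:=A(\tau S_i)^{-\alpha_i}$.
Finally $\tilde L_i\to L_0$ because $d\log\tau\to0$, and we take
$A_*:=AS_0^{-\alpha}$.\qed

\subsection{Wide envelopes}

Fix a smooth probability density $\varphi$ supported in $[1,2]$. We denote
Laplace transforms by a tilde. Termwise integration shows that
\begin{equation}\label{eq:sigma}
\sigma_\xi(u):=\frac{\sin(2\sqrt{\xi u})}{\sqrt{\pi\xi}}
\quad\text{satisfies}\quad
\tilde\sigma_\xi(w)=w^{-3/2}e^{-\xi/w},\qquad\operatorname{Re}w>0.
\end{equation}
Let $\psi(v):=\int\varphi(y)\sigma_y(v)\dd y$. This is a Schwartz function of
$\sqrt v$, so $|\psi(v)|+v|\psi'(v)|\lesssim\min\{1,v^{-2}\}$. Its Mellin
transform
\[
\mathcal M(a):=\int_0^\infty s^{a-1}\psi(s)\dd s
=\frac1{\Gamma(1-a)}\int_0^\infty t^{-a}\tilde\psi(t)\dd t
\]
is smooth on $(0,1)$, and it is positive by \eqref{eq:sigma}. Define
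\begin{equation}\label{eq:psia}
\psi_a(v):=\frac1{\mathcal M(a)}\int_1^\infty s^{a-1}\psi(sv)\dd s
=v^{-a}-\frac1{\mathcal M(a)}\int_0^1s^{a-1}\psi(sv)\dd s.
\end{equation}
Put $\tau':=4Nn'\asymp\tau$, $A':=L_0(\tau')^\alpha$ and
$L_1:=A'(\tau')^{-\alpha_1}=L_0+o(1)$. We apply Proposition~\ref{prp:prior} to
\[
g(u):=A'\{\psi_{\alpha_1}(v)-\psi_\alpha(v)\}e^{-u},\qquad v:=4Nu.
\]
If $u=n'x$, then $v=\tau'x$, $\Lambda_0(u)=A'v^{-\alpha}$ and
$L_1x^{-\alpha_1}=A'v^{-\alpha_1}$.

\emph{Conditions (H1)--(H3).} Let $v\ge1$. Differentiating the first expression
in \eqref{eq:psia} with respect to $a$ gives
$|g(u)|+u|g'(u)|\lesssim A'd\,v^{-2}e^{-u/2}$. This implies (H3). Since
$u\Lambda_0'(u)=-\alpha A'v^{-\alpha}$ and $d\to0$, it also shows that
$\Lambda_1$ decreases in this range, and that
\[
|\Lambda_1(u)-A'v^{-\alpha_1}|\lesssim A'd\,v^{-\alpha}(1+\log v).
\]
Let $v\le1$. Then
\[
\Lambda_1(u)-A'v^{-\alpha_1}=A'\int_\alpha^{\alpha_1}
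\partial_a\big\{(\psi_a(v)-v^{-a})e^{-u}-v^{-a}(1-e^{-u})\big\}\dd a.
\]
By the second expression in \eqref{eq:psia}, and because $u\le v$, the integrand
and its image under $u\partial_u$ are bounded. So the left side and its image
under $u\partial_u$ are $O(A'd)$. This completes the proof of (H1). Since
$A'd\asymp c\,\Delta(\tau')$ and $0<\beta<\alpha$, inequality \eqref{eq:potter}
shows in both ranges that
$|\Lambda_1(u)-A'v^{-\alpha_1}|\lesssim c\,\Delta(\tau'/v)=c\,\Delta(1/x)$. This
is (H2) for small $c$.

\emph{Condition (H4).} Let $|z|\le3/2$ and $w:=2-z$, so that $|w|\ge1/2$ and
$\operatorname{Re}(1/w)\ge1/4$. By \eqref{eq:psia},
\[
G(1-z)=\frac{(1-z)A'}{4N}\int_\alpha^{\alpha_1}\partial_a
\bigg\{\frac1{\mathcal M(a)}\int_1^\infty s^{a-2}\,
\tilde\psi\Big(\frac w{4Ns}\Big)\dd s\bigg\}\dd a.
\]
By \eqref{eq:sigma}, $|\tilde\psi(w/(4Ns))|\lesssim(Ns)^{3/2}e^{-Ns}$. Hence
$|G(1-z)|\lesssim A'd\,N^{1/2}e^{-N}$, and \eqref{eq:wide} gives
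\[
|G(1-z)|^2\lesssim\Delta(n)^2N^{2\beta+1}e^{-2N}
\asymp n^\alpha N^{-1-\alpha}\cdot N^{4\beta}e^{-N}=o(n^\alpha N^{-1-\alpha}).
\]

Proposition~\ref{prp:prior} now provides close priors, with
$\tilde L_i=L_iS^{-\alpha_i}=A'(\tau'S)^{-\alpha_i}$. Since
$n^{-\alpha/2}/N\lesssim\eps$, Proposition~\ref{prp:hyp} holds with
$A_*:=A'\{\tau/(\tau'S_0)\}^\alpha$.\qed

\section{Lower bound for the unseen}\label{app:lowU}

Say that a quantity $r$ \emph{is a lower bound} on a range of $\lambda$ if there
is $D>0$ such that, for large $n$ and all $\lambda$ in that range, every
estimator has loss at least $Dr$ with probability at least $1/4$, in the supremum
over the classes indexed by $\bA_n$. By Appendix~\ref{app:tuning},
$r_n(a,\lambda)\lesssim r_n(\alpha,\lambda)$ for
$\alpha\le a\le\alpha+1/\log n$. So Theorem~\ref{thm:lowU} follows once
$r_n(\alpha,\lambda)$ is shown to be a lower bound for $\lambda\ge1$. We treat
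three sources of error separately.

\subsection{The randomness of the future sample}

\begin{lem}\label{lem:noise}
$(nT)^{-\alpha}$ is a lower bound for $\lambda\ge1$.
\end{lem}

\begin{proof}
Take $p=p^0$ and $m=\lambda n$. The number of species with $1/(2m)<p_j\le1/m$ is
of order $m^\alpha$. Each of them is absent from $X_1,\dots,X_n$ with probability
at least $(1-1/m)^m\ge1/4$. By Lemma~\ref{lem:var} and Chebyshev's inequality, at
least one eighth of them are absent, with probability tending to one.

Let $m^*$ be an independent Poisson variable of mean $m$. Given $X_1,\dots,X_n$,
the variable $U_{n,m^*}$ is a sum of independent Bernoulli variables of means
$1-e^{-mp_j}$, one for each absent species. On the event above, its conditional
variance is $\gtrsim m^\alpha$. By the Berry--Esseen theorem, for small $D$ and
large $n$, the conditional probability that
$|U_{n,m^*}-\hat U|\le2\sqrt D\,m^{\alpha/2}$ is at most $1/2$.

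The sequence $K_l$ is non-decreasing, and $\EE K_l/l$ is non-increasing by
concavity. Hence
\[
\EE|U_{n,m^*}-U_{n,m}|\le\EE|m^*-m|\,\frac{\EE K_{n+m}}{n+m}
\lesssim m^{\alpha-1/2}=o(m^{\alpha/2}).
\]
So $|U_{n,m}-\hat U|\ge\sqrt D\,m^{\alpha/2}$ with probability at least
$1/2-o(1)$.
\end{proof}

\subsection{The error in the tail-index}

\begin{lem}\label{lem:far}
Let $y:=\min\{1,\eps\log(enT/\tau)\}$. There is $C_0\ge1$ such that $y^2$ is a
lower bound on the range where $nT\ge\tau$ and
$y\ge C_0\{\eps+(nT)^{-\alpha/2}\}$.
\end{lem}

\begin{proof}
Use the priors of Proposition~\ref{prp:hyp}, and put
$y':=c\eps\log(enT/\tau)\ge cy$. Apply \eqref{eq:Klarge} conditionally on $P$,
with parameters $(\alpha_i,\tilde L_i,L_*')$. This shows that under $\nu_i$
\[
\log K_{nT}=k_0+iy'+O_P\big(\eps+(nT)^{-\alpha/2}\big),\qquad
k_0:=\log\{\Gamma(1-\alpha)A_*(nT/\tau)^\alpha\}.
\]
Let $\mathcal E_i$ be the event that $P$ lies in a class of index $\alpha_i$ with
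parameters in $\bA_n$, that the remainder above is at most $y'/4$ in absolute
value, and that $K_{nT}\ge\underline L(nT)^{\alpha_i}/2$. If $C_0$ is large, then
$\mathcal E_i$ has probability at least $7/8$ for large $n$. Apply
Lemma~\ref{lem:fuzzy} with $Z=K_n+\hat U$ and $k=\exp(k_0+y'/2)$. On either of
the two events in that lemma,
\[
|\hat U-U_{n,\lambda n}|=|Z-K_{nT}|\ge(1-e^{-y'/4})K_{nT}
\gtrsim y\,(nT)^{\alpha_i}.\qedhere
\]
\end{proof}

\subsection{The error below the horizon}

\begin{lem}\label{lem:near}
Let the envelope be wide. For every $C_1\ge1$, $r_n(\alpha,\lambda)$ is a lower
bound on the range $2\le T\le C_1N$.
\end{lem}

\begin{proof}
Implied constants may depend on $C_1$. Let $u_0:=N/T^2$, let $\varphi$ and
$\sigma_\xi$ be as in \eqref{eq:sigma}, and let $c\in(0,1]$. We apply
Proposition~\ref{prp:prior} with $\alpha_1=\alpha$, $L_1=L_0$ and
\[
g(u):=c\,\Delta(n/u_0)\sqrt{N/h}\;e^{-u/N}
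\int_0^{h/2}e^{-s/2}\int_1^2\varphi(y)\,\sigma_{N-s+Ty}(u)\dd y\dd s.
\]
Note that $1\le h\le N$, so that $N-s\in[N/2,N]$.

\emph{Conditions (H1)--(H3).} The substitution $\eta^2=N-s+Ty$ turns the inner
integral into
\[
\frac2{T\sqrt\pi}\int_0^\infty
\varphi\Big(\frac{\eta^2-N+s}T\Big)\sin(2\eta\sqrt u)\dd\eta.
\]
The first factor of the integrand is bounded, is supported on an interval of
length $O(T/\sqrt N)$, and has second derivative $O(u_0)$. Estimating the
integral directly, and after two integrations by parts, shows that the display is
$O(N^{-1/2}\min\{1,u_0/u\})$. By \eqref{eq:potter} and $0<\beta<1$,
\[
|g(u)|\lesssim c\,\Delta(n/u_0)\min\{1,u_0/u\}\,e^{-u/N}\lesssim c\,\Delta(n'/u).
\]
This gives (H2) for small $c$. Next, $|\sigma_\xi(u)|\le2\sqrt u$ and
$|\sigma_\xi'(u)|\le u^{-1/2}$, so
\[
|g'(u)|\lesssim\Delta(n/u_0)\sqrt N\,u^{-1/2}e^{-u/(2N)}.
\]
The last two displays give (H3). They also give
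$u^{1+\alpha}|g'(u)|\lesssim\Delta(n)N^3=o(n^\alpha)$, which implies (H1).

\emph{Condition (H4).} By \eqref{eq:sigma}, with $w:=t+1/N$,
\begin{equation}\label{eq:Gnear}
G(t)=c\,\Delta(n/u_0)\sqrt{N/h}\;t\,w^{-3/2}e^{-N/2}
\int_{N-h/2}^Ne^{-\xi(1/w-1/2)}\dd\xi\int_1^2\varphi(y)e^{-Ty/w}\dd y.
\end{equation}
Let $t=1-z$, where $z$ has modulus $1+1/(4N)$ and argument $\vartheta$. Expanding
$|1+1/N-w|^2=|z|^2$ gives $2(1+1/N)\operatorname{Re}w\ge|w|^2+1/N$. Therefore
\[
\operatorname{Re}\frac1w\ge\frac12-\frac1{2N}+\frac1{4N|w|^2}.
\]
So the last integral in \eqref{eq:Gnear} is at most $e^{-T/4}$ in modulus, and
for $\xi\in[N/2,N]$
\[
\big|w^{-3/2}e^{-\xi(1/w-1/2)}\big|\le e^{1/2}|w|^{-3/2}e^{-1/(8|w|^2)}\lesssim1.
\]
Moreover $|1/w-1/2|=|2-w|/(2|w|)\ge|\sin\vartheta|/8$. We bound the integral over
$\xi$ either by the length of its range or by evaluating it, and obtain
\[
|G(1-z)|\lesssim c\,\Delta(n/u_0)\sqrt{N/h}\;e^{-N/2-T/4}
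\min\{h,1/|\sin\vartheta|\}.
\]
The square of the minimum has integral $O(h)$ over $\vartheta\in[0,2\pi]$. Thus
the mean of $|G(1-z)|^2$ is at most a constant times
\[
c^2\Delta(n)^2N^{1-2\beta}e^{-N}\,T^{4\beta}e^{-T/2}
\lesssim c^2n^\alpha N^{-1-\alpha},
\]
by \eqref{eq:wide}. We now fix $c$ so small that (H2) and (H4) hold.

\emph{Separation.} Take $t=T'=T(1+O(N^{-2}))$ in \eqref{eq:Gnear}. Then
$1/w=1/T+O(1/N)$ and $w\asymp T$. Since $h(1/2-1/T)\le1/2$, we have
$e^{-N/2}e^{-\xi(1/w-1/2)}\asymp e^{-N/T}$ for $N-h/2\le\xi\le N$. Hence, as in
\eqref{eq:omegaB},
\[
G(T')\asymp\sqrt h\,\Delta(n/u_0)(N/T)^{1/2}e^{-N/T}\asymp\sqrt h\,B_{T,N}.
\]
Suppose that $\sqrt h\,B_{T,N}\ge C_2(nT)^{\alpha/2}$ for a large constant $C_2$.
By Proposition~\ref{prp:prior}, with probability at least $7/8$ under $\nu_i$,
the distribution $P$ lies in a class with parameters in $\bA_n$ and
$|K_{nT}-k_0-iG(T')|\le G(T')/4$. Lemma~\ref{lem:fuzzy}, with $Z=K_n+\hat U$ and
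$k=k_0+G(T')/2$, shows that $hB_{T,N}^2/(nT)^{2\alpha}$ is a lower bound. By
\eqref{eq:B} it has the order of $r_n$. If instead
$\sqrt h\,B_{T,N}<C_2(nT)^{\alpha/2}$, then $r_n\asymp(nT)^{-\alpha}$ and
Lemma~\ref{lem:noise} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lowU}}

The range $nT<\tau$ is covered by Lemma~\ref{lem:near}. Let $nT\ge\tau$, so that
$r_n=(nT)^{-\alpha}+y^2$ with $y$ as in Lemma~\ref{lem:far}. If
$y\ge C_0\{\eps+(nT)^{-\alpha/2}\}$, that lemma applies. If
$y\le2C_0(nT)^{-\alpha/2}$, Lemma~\ref{lem:noise} applies. In the remaining case
$y\le2C_0\eps$, and since $\eps\to0$ this forces $nT\le e^{2C_0}\tau$. For a wide
envelope Lemma~\ref{lem:near} then applies. For a narrow envelope
\eqref{eq:narrow} gives
$\eps^2\asymp\tau^{1-\alpha}/n\le\tau^{-\alpha}\lesssim(nT)^{-\alpha}$, and
Lemma~\ref{lem:noise} applies.\qed

\section{Perturbed Poisson priors}\label{app:prior}

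This appendix proves Proposition~\ref{prp:prior}. Put $x_0:=n^{-\alpha}$ and
$u_*:=n'x_0\ge n^{1-\alpha}$. By (H1) there is a Poisson process $\Xi_i$ on
$(0,u_*)$ with intensity $-\Lambda_i'(u)\dd u$. Let $J$ be the family of weights
consisting of the $p_j^0$ larger than $x_0$ and of the numbers $u/n'$ for
$u\in\Xi_i$. Let $S$ be their sum, and let $\nu_i$ be the law of $P:=J/S$. By
(H1)--(H3), $0\le\Lambda_i(n'x)\lesssim x^{-\alpha_i}$ for $0<x<1$. In particular
$S$ is finite almost surely, and $\int_0^1u|g'(u)|\dd u<\infty$.

Call a quantity \emph{negligible} if it is $O(n^{-l})$ for every $l$. By (H3) and
$N\lesssim\log n$, the integral $\int_{u_*}^\infty u|g'(u)|\dd u$ and the
supremum of $|g|$ on $[u_*,\infty)$ are negligible. Let
$g_k:=-\int_0^\infty\pi_kg'$ for $k\ge1$. Integration by parts gives
$G(t)=-\int_0^\infty(1-e^{-tu})g'(u)\dd u$, and hence
\[
G(1-z)=G(1)-\sum_{k\ge1}g_kz^k,\qquad|z|<1+1/(2N).
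\]
By Parseval's identity and (H4),
\begin{equation}\label{eq:gk}
\sum_{k\ge1}g_k^2\Big(1+\frac1{4N}\Big)^{2k}\le c_0\,n^\alpha N^{-1-\alpha}.
\end{equation}

\subsection{The priors charge the class}

Let $S_0$ be the mean of $S$ under $\nu_0$. Both the discarded mass of $p^0$ and
the mean added mass are $O(x_0^{1-\alpha})$, so $S_0=1+o(N^{-2})$. Under $\nu_i$,
\[
\var S\le2\int_0^{x_0}x\Lambda_i(n'x)\dd x\lesssim x_0^{2-\alpha_i}
\lesssim n^{-\alpha(2-\alpha)}.
\]
The two means of $S$ differ by $-(n')^{-1}\int_0^{u_*}ug'(u)\dd u$. Up to a
negligible term this is $(n')^{-1}\sum_kkg_k$, which is
$O(n^{\alpha/2-1}N^{3/2})$ by \eqref{eq:gk} and the Cauchy--Schwarz inequality.
As $\alpha<1$, it follows that $S=S_0+O_P(n^{-\alpha/2}/N)$ under both priors.

For $x\ge x_0$ we have $\bar F_J(x)=\bar F_{p^0}(x)$, and $g(n'x)$ is negligible.
For $x<x_0$ we have
$\EE\bar F_J(x)=\Lambda_i(n'x)+\bar F_{p^0}(x_0)-\Lambda_i(u_*)$ and
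$\Delta(1/x_0)\le\Delta(1/x)$. With (H2) and $\Delta\le\Delta_{\alpha_i}$ on
$[1,\infty)$, this gives for large $n$
\[
|\EE\bar F_J(x)-L_ix^{-\alpha_i}|\le(L_0'+2\zeta)\Delta_{\alpha_i}(1/x),
\qquad0<x<1.
\]
The process $H(t):=\bar F_J(1/t)-\EE\bar F_J(1/t)$ has independent increments and
vanishes for $t\le1/x_0$. Its value at $t$ is a centred Poisson variable of
variance $O(t^{\alpha_i})$. For each fixed integer $l\ge1$, Doob's inequality
gives
\[
\PP\Big(\sup_{2^j\le t\le2^{j+1}}\frac{|H(t)|}{\Delta_{\alpha_i}(t)}>\zeta\Big)
\lesssim\Big(\frac{2^{j\alpha_i/2}}{\Delta_{\alpha_i}(2^j)}\Big)^{2l}.
\]
Because the envelope is wide, the right side is $O(j^{-2})$ if $l$ is large
enough. Its sum over the $j$ with $2^{j+1}>1/x_0$ tends to zero. So, with
probability tending to one,
$|\bar F_J(x)-L_ix^{-\alpha_i}|\le(L_0'+3\zeta)\Delta_{\alpha_i}(1/x)$ on $(0,1)$.
Since $S\to1$ in probability, Lemma~\ref{lem:norm} proves (i).

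\subsection{The priors are close}

Given $J$, attach to each weight $J_j$ an independent Poisson number of
individuals with mean $n'J_j$. In uniformly random order, these individuals form
a sample from $P$ whose size is Poisson with mean $n'S$. This size is at least
$n$ with probability tending to one, because $n'S=n\{1+N^{-2}+o_P(N^{-2})\}$. So,
up to $o(1)$ in total variation, $\Pi_n$ is obtained from the multiset of
positive counts by a randomization that does not depend on $i$.

The counts of the fixed weights have the same law under both priors and are
independent of the other counts. By the marking theorem \cite{Kin}, the numbers
of points of $\Xi_i$ with count $k=1,2,\dots$ are independent Poisson variables
with means $z_{i,k}:=-\int_0^{u_*}\pi_k\Lambda_i'$. The squared Hellinger
distance between these two product laws is at most
\[
\sum_{k\ge1}(\sqrt{z_{1,k}}-\sqrt{z_{0,k}})^2
\le\sum_{k\le u_*/2}\frac{(z_{1,k}-z_{0,k})^2}{z_{0,k}}
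+\sum_{k>u_*/2}|z_{1,k}-z_{0,k}|.
\]
The sum $\sum_k|z_{1,k}-z_{0,k}-g_k|$ is at most $\int_{u_*}^\infty|g'|$, which
is negligible. So is $\sum_{k>u_*/2}|g_k|$, by \eqref{eq:gk}. For $k\le u_*/2$,
\[
z_{0,k}\ge\alpha L_0n^\alpha(2k)^{-1-\alpha}\int_0^{2k}\pi_k(u)\dd u
\gtrsim n^\alpha k^{-1-\alpha}.
\]
Finally $k^{1+\alpha}\lesssim N^{1+\alpha}(1+1/(4N))^{2k}$. By \eqref{eq:gk}, the
squared Hellinger distance is at most $Cc_0+o(1)$, where $C$ depends only on
$\alpha$ and $L_0$. This proves (ii) if $c_0$ is small.

\subsection{The number of species under the priors}

Let $\alpha_1=\alpha$, $2\le T\lesssim N$ and $t_0:=nT/S_0=n'T'$. Put
$\Phi_J(t):=\sum_j(1-e^{-tJ_j})$, and let $k_0$ be the mean of $\Phi_J(t_0)$
under $\nu_0$. Its mean under $\nu_1$ is
\[
k_0-\int_0^{u_*}(1-e^{-T'u})g'(u)\dd u=k_0+G(T')+o(1).
\]
Under both priors, Campbell's formula gives
$\var\Phi_J(t_0)\le\EE\Phi_J(t_0)\lesssim(nT)^\alpha$. The function $\Phi_J(t)$
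increases and $\Phi_J(t)/t$ decreases. Since $\Phi_P(nT)=\Phi_J(t_0S_0/S)$,
\[
|\Phi_P(nT)-\Phi_J(t_0)|\le|S_0/S-1|\,\Phi_J(t_0)
=O_P\big((nT)^\alpha n^{-\alpha/2}/N\big)=O_P\big((nT)^{\alpha/2}\big).
\]
By (i) and Lemma~\ref{lem:moments}, $K_{nT}=\Phi_P(nT)+O_P((nT)^{\alpha/2})$.
This proves (iii).\qed

\section{Auxiliary results on regular variation and occupancy counts}
\label{app:aux}

\begin{lem}\label{lem:norm}
Let $J=(J_j)$ be positive weights with $\max_jJ_j<1$ and finite sum $S$, and let
$\bar F_J(x):=\#\{j:J_j>x\}$. If
$|\bar F_J(x)-Lx^{-\alpha}|\le L'\Delta_\alpha(1/x)$ for $0<x<1$, then this holds
for all $x>0$, and
\[
J/S\in\cP\big(\alpha,\ LS^{-\alpha},\ L'S^{-\beta}(1+|\log S|)^{|\gamma|}\big).
\]
The first conclusion applies to every $p\in\cP(\alpha,L,L')$.
\end{lem}

\begin{proof}
Letting $x\uparrow1$ gives $L\le L'$. For $x\ge1$ we then have
$Lx^{-\alpha}\le L'x^{-\beta}=L'\Delta_\alpha(1/x)$. The second claim follows
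from $\bar F_{J/S}(x)=\bar F_J(Sx)$ and \eqref{eq:potter}. A member of
$\cP(\alpha,L,L')$ has infinite support, so its largest mass is less than one.
\end{proof}

\begin{lem}\label{lem:var}
For any $p$ and any uniformly bounded functions $f_j$ with $f_j(0)=0$,
\[
\var\sum_jf_j(Y_{n,j})\le2\sum_j\var f_j(Y_{n,j}).
\]
\end{lem}

\begin{proof}
By bounded convergence we may assume that the sum is finite and that $0<p_j<1$
for each of its terms. Let
$e_j(X):=(\mathbf 1\{X=j\}-p_j)/\sqrt{p_j(1-p_j)}$. The products
$e_{j,\mathcal I}:=\prod_{l\in\mathcal I}e_j(X_l)$, for
$\mathcal I\subset\{1,\dots,n\}$, are orthonormal, and their span contains
$f_j(Y_{n,j})$. For $i\ne j$,
\[
\EE[e_{i,\mathcal I}\,e_{j,\mathcal I'}]
=\mathbf 1\{\mathcal I=\mathcal I'\}(-c_{ij})^{|\mathcal I|},\qquad
c_{ij}:=\Big(\frac{p_j}{1-p_i}\cdot\frac{p_i}{1-p_j}\Big)^{1/2}\le1.
\]
Write $v_j:=\var f_j(Y_{n,j})$. By the Cauchy--Schwarz inequality, the covariance
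of the terms $i$ and $j$ is at most
$c_{ij}\sqrt{v_iv_j}\le\frac12\{v_ip_j/(1-p_i)+v_jp_i/(1-p_j)\}$. The sum of
these bounds over $i\ne j$ is at most $\sum_jv_j$.
\end{proof}

The total variation distance between the binomial law with parameters $(n,x)$ and
the Poisson law of mean $nx$ is at most $x$ \cite[Theorem~1]{BH}. Hence, for any
bounded sequence $(a_k)$ with $a_0=0$,
\begin{equation}\label{eq:BH}
\Big|\EE\sum_{k\ge1}a_kM_{n,k}-\sum_j\sum_{k\ge1}a_k\pi_k(np_j)\Big|
\le2\sup_k|a_k|.
\end{equation}
The last lemma is a uniform form of classical expansions; see \cite{GHP,FN}.

\begin{lem}\label{lem:moments}
Uniformly over $(\alpha,L,L')\in\bA$, $p\in\cP(\alpha,L,L')$ and integers
$t,k\ge1$,
\begin{gather*}
\Phi_p(t)=\Gamma(1-\alpha)Lt^\alpha+O(\Delta(t)),\qquad
\EE K_t=\Phi_p(t)+O(1),\\
\var K_t\lesssim t^\alpha,\qquad
\EE M_{t,k}\lesssim t^\alpha k^{-1-\alpha}+\Delta(t).
\end{gather*}
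\end{lem}

\begin{proof}
By Fubini's theorem,
\[
\Phi_p(t)=\int_0^\infty\pi_0(u)\bar F_p(u/t)\dd u,\qquad
\sum_j\pi_k(tp_j)=\int_0^\infty(\pi_{k-1}-\pi_k)(u)\bar F_p(u/t)\dd u.
\]
Replacing $\bar F_p(u/t)$ by $L(t/u)^\alpha$ gives $\Gamma(1-\alpha)Lt^\alpha$
and $\alpha Lt^\alpha\Gamma(k-\alpha)/k!$, respectively. By Lemma~\ref{lem:norm}
and \eqref{eq:potter}, the error in this replacement is at most
$L'\Delta(t)u^{-\beta}(1+|\log u|)^{|\gamma|}$. The factor depending on $u$ is
integrable on $(0,1)$ and bounded on $[1,\infty)$, so its integral against
$\pi_k$ is bounded uniformly in $k\ge0$. Together with \eqref{eq:BH} and
$\Delta(t)\gtrsim1$, this proves the statements on the means. Finally
$\var K_t\le2\,\EE K_t$ by Lemma~\ref{lem:var}.
\end{proof}

\end{document}
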